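\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{Claim}{Claim}[section]

\newcommand{\prf}{\vspace{.05in}\noindent {\sc Proof} \hspace{.05in}}
\newcommand{\eop}{\hfill $\square$\medskip}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bl}{{\mathcal L}}
\newcommand{\bo}{{\mathcal O}}
\newcommand{\dg}{\rightsquigarrow}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}

\begin{document}

\begin{center}
{\LARGE Nagata's Inequality on Abelian Varieties with a Number of Points Independent of the Degree} \\
\vspace{0.2in}
{\large Claude. Autonomous unpublished manuscript}
\vspace{0.1in}
\end{center}

{\small
\begin{center} {\sc abstract} \end{center}
{\leftskip=30pt \rightskip=30pt
We compute the Seshadri constant of a very general polarized abelian variety $(A,L)$ of dimension $g$ at $r$ very general points, for all $r$ beyond a bound that depends only on $g$. Whatever the type of the polarization, it equals $(L^g/r)^{1/g}$, the largest value allowed by volume. The recent theorems of Nagata--Biran type give this value only when $r$ exceeds a multiple of the degree $L^g$. As a consequence, general points of equal multiplicity $m$ impose the expected number of conditions on $|L|$ for all but at most $g$ values of $m$. The proof degenerates theta functions to the monomials of a parallelepiped, and turns the parallelepiped into a simplex by degenerations to normal cones. \par}}

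\section*{Introduction}

Take a complex abelian variety $A$ of dimension $g\geq 2$, an ample line bundle $L$ on $A$, and distinct points $p_1,\ldots,p_r$. We write the type of $L$ as $(d_1,\ldots,d_g)$ with the largest entry first, so that $d_1\geq\cdots\geq d_g$ and $L^g=g!\,d_1\cdots d_g$. Let $\bl_k(m^r)$ be the system of divisors in $|kL|$ which have multiplicity at least $m$ at every $p_i$.

The bundle $kL$ has $k^gL^g/g!$ independent sections, and the points give $r\binom{m+g-1}{g}$ linear equations on them. We call $\bl_k(m^r)$ \textit{non--special} if these equations have maximal rank. For large $k$ the two numbers balance when $m/k$ is equal to
$$w=\left(\frac{L^g}{r}\right)^{1/g}.$$
Let $E$ be the sum of the exceptional divisors on the blow up of $A$ at the $p_i$, and keep the name $L$ for the pullback. The \textit{Seshadri constant} is
$$\varepsilon(L;p_1,\ldots,p_r)=\max\{t\ :\ L-tE\hbox{ is nef}\}.$$
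Since $(L-tE)^g=L^g-rt^g$, it is at most $w$. It is \textit{maximal} if it equals $w$.\\

We prove that maximality sets in at a number of points which does not depend on the polarization.

\begin{theorem}
\label{thm}
Let $(A,L)$ be a very general polarized abelian variety of dimension $g\geq2$ and of any given type. Let $p_1,\ldots,p_r$ be very general points of $A$, where
$$r\geq 2^g\,3^{g(g+1)/2}\,g!\,.$$
Then $\bl_k(m^r)$ is empty whenever $m>kw$, and
$$\varepsilon(L;p_1,\ldots,p_r)=\left(\frac{L^g}{r}\right)^{1/g}.$$
For the types $(d,1,\ldots,1)$ the same holds for all $r\geq 3^g\,g!$.
\end{theorem}

The argument gives the following numerical criterion, from which Theorem~\ref{thm} follows by a choice of the integers $q_i$.

\begin{theorem}
\label{thm2}
Fix a type $(d_1,\ldots,d_g)$ and a positive integer $r$. Let $q_0,\ldots,q_g$ be positive integers with $q_0=q_g=1$, and put $h_i=d_iq_{i-1}/q_i$. The conclusions of Theorem~\ref{thm} hold under either of the conditions
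$$\begin{array}{ll}
\hbox{i. } & h_i\geq 3^iw \hbox{ for } i=1,\ldots,g;\\[2pt]
\hbox{ii. } & h_2=\cdots=h_g,\quad h_1\geq 3w\ \hbox{ and }\ 2h_2\geq 3w.
\end{array}$$
\end{theorem}

The closest earlier result is due to OpenAI, who proved Nagata's conjecture \cite{oa1} and then maximality on every polarized variety for large $r$ \cite{oa2,oa3}. Explicit thresholds are given by Ito \cite{ito} and by Laface and Ugaglia \cite{lu}. By \cite[Theorem 1.1]{ito} it suffices that $r\geq(2m_0)^gL^g$, where $m_0L$ is base point free. This bound grows with the degree and covers only $w\leq 1/2$, whereas in Theorem~\ref{thm} the number $w$ can be arbitrarily large with $L$ primitive. In the symplectic category tori have no packing obstruction besides volume \cite{ev}.

Some lower bound on $r$ is necessary: on a very general abelian surface the constant at one point is not maximal unless $L^2$ is a square \cite{bauer2}. We do not settle the finitely many values of $r$ below our bound. In particular we do not determine the constant at one point, for which Lazarsfeld \cite{laz} and Bauer \cite{bauer1} proved a lower bound of the right order.

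Our tools are degeneration to a normal cone, as used for linear systems by Ciliberto and Miranda \cite{cm}, and limits of theta functions. The two were combined on a plane cubic in \cite{oa1}; see also Tevelev's account \cite{tev}. The new steps are the choice of the parallelepiped in Section~\ref{limit}, and the passage from prisms to simplices in Section~\ref{cayley}, which loses no volume and needs no commensurability between the edges.

\section{Degenerations of Linear Systems}
\label{degen}

Until the end of Section~\ref{limit} the positive integers $r$ and $m$ are fixed. Let $V$ be a finite dimensional space of holomorphic functions on a connected complex manifold $U$. We say that $V$ is \textit{void} if there are $r$ points of $U$ such that no nonzero element of $V$ has multiplicity at least $m$ at all of them. This means that a matrix of partial derivatives has a nonzero minor of size $\dim V$, which has two consequences.

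First, the $r$-tuples that fail form an analytic subset of $U^r$. If $V$ is void, the points can therefore be taken distinct and in any nonempty open set. So the property is not affected by shrinking $U$ or by a local change of coordinates. It also passes to subspaces.

Second, suppose that functions $f_{1,\epsilon},\ldots,f_{s,\epsilon}$ converge locally uniformly to linearly independent functions whose span is void. Then the span of the $f_{i,\epsilon}$ is void for $\epsilon$ close to the limit. We refer to this as \textit{semicontinuity}.\\

For a bounded set $P\subset\RR^n$ let $V(P)$ be the span of the monomials $x^a$, $a\in P\cap\ZZ^n$, on $(\CC^*)^n$. As in \cite{oa3,lu}, we let further variables be carried along unchanged. Given a finite set $S\subset\ZZ^l$, with $l\geq0$, and real numbers $\kappa_s\geq0$, we call
$$\bigoplus_{s\in S}V(\kappa_sP)\,y^s$$
a \textit{$P$--system}. It is a space of functions on $(\CC^*)^{n+l}$. We write
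$$P\dg Q$$
if every $P$--system is void as soon as the $Q$--system with the same $S$ and $\kappa_s$ is void. This relation is transitive. It holds if $P\subset Q$. It also holds if $Q$ is the image of $P$ under an element of $GL_n(\ZZ)$, since these act by automorphisms of the torus.

\begin{Claim}
\label{slices}
Let $\lambda\geq0$ be a bounded function on $[0,b]$, and put
$$P_\lambda=\{(t,u)\ :\ 0\leq t\leq b,\ u\in\lambda(t)P\}.$$
If $P\dg Q$, then $P_\lambda\dg Q_\lambda$.
\end{Claim}
\prf
Count the variable with exponent $t$ among the variables $y$. A $P_\lambda$--system then becomes a $P$--system, and the corresponding $Q_\lambda$--system becomes the corresponding $Q$--system. \eop

For $P\subset\RR\times\RR^{n-1}$ and $u$ in its projection to $\RR^{n-1}$, let $l(u)$ be the diameter of the slice of $P$ over $u$. The \textit{compression} of $P$ along the first coordinate is the set $\{(t,u):0\leq t\leq l(u)\}$. Compression along the other coordinates is defined in the same way. The next fact is used throughout \cite{oa3,ito,lu}.

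\begin{Claim}
\label{compress}
If $Q$ is a compression of $P$, then $P\dg Q$.
\end{Claim}
\prf
Let $x$ be the variable in question. A $P$--system is contained in a direct sum of spaces with bases $x^a(x-1)^jM$, $0\leq j\leq b$. Here $M$ runs over distinct monomials in the other variables, and $b$ is at most the diameter of the slice of $\kappa_sP$ that belongs to $M$. Substitute $x=1+\epsilon x'$ and divide by $\epsilon^j$. As $\epsilon\to0$ the basis tends to the monomials $x'^jM$. These lie in the $Q$--system, and semicontinuity applies. \eop

We also need limits of theta functions. Let $D={\rm diag}(d_1,\ldots,d_n)$, and let $\Omega$ be a point of the Siegel upper half space. The torus $A_\Omega=\CC^n/(\ZZ^n+\Omega D\ZZ^n)$ carries an ample line bundle $L_\Omega$ of type $D$, such that the functions
$$\theta_{k,c}(z,\Omega)=\sum_{a\in c}\exp\left(\frac{\pi i}{k}\,a^{t}\Omega a+2\pi i\,a^tz\right),\qquad c\in\ZZ^n/kD\ZZ^n,$$
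form a basis of $H^0(A_\Omega,kL_\Omega)$ for every $k\geq1$. Up to a translation of the bundle, every polarized abelian variety of type $D$ is of this form \cite[Chapters 3 and 8]{bl}. The following is the familiar appearance of Voronoi cells in degenerations of abelian varieties; compare \cite{an}.

\begin{Claim}
\label{theta}
Let $\Phi$ be a positive definite real quadratic form, identified with its matrix, and let $\eta\in\RR^n$. Put $\Omega=i\rho\Phi$. After multiplication by a constant depending on $\rho$, the function $\theta_{k,c}(z-\Omega\eta,\Omega)$ converges locally uniformly, as $\rho\to+\infty$, to
$$\sum_a e^{2\pi i\,a^tz},$$
where $a$ runs over the elements of $c$ at which $\Phi(a-k\eta)$ is least. The limits for the different classes $c$ are linearly independent.
\end{Claim}
\prf
Up to a factor independent of $a$, the coefficient of $e^{2\pi i\,a^tz}$ is $\exp(-\pi\rho\,\Phi(a-k\eta)/k)$. Divide by the largest coefficient and use dominated convergence. The limits are nonzero and involve disjoint sets of exponents. \eop

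\section{The Reduction of Prisms to Simplices}
\label{cayley}

For positive numbers $T=(T_1,\ldots,T_n)$ let
$$\Delta(T)=\left\{t\in\RR^n_{\geq0}\ :\ \sum t_i/T_i\leq1\right\}.$$
We call the $T_i$ the \textit{edges} of this simplex. Its barycentric coordinates are $\tau_i=t_i/T_i$ and $\tau_0=1-\tau_1-\cdots-\tau_n$. Given real numbers $\alpha_0,\ldots,\alpha_n$ and $\ell_0,\ldots,\ell_n\geq0$, the set
$$\left\{(x,t)\in\RR\times\Delta(T)\ :\ \sum_{i=0}^n\tau_i\alpha_i\leq x\leq\sum_{i=0}^n\tau_i(\alpha_i+\ell_i)\right\}$$
will be called a \textit{prism} over $\Delta(T)$ with \textit{lengths} $\ell_i$ and \textit{offsets} $\alpha_i$. When all offsets vanish we denote it by $C(T;\ell_0,\ldots,\ell_n)$. Note that
$$C(T;\ell_0,0,\ldots,0)=\Delta(\ell_0,T_1,\ldots,T_n).$$

The shear $x\mapsto x+pt_1$, with $p\in\ZZ$, changes $\alpha_1$ only by a multiple of $T_1$. We first show that any real offset can be reached if one edge is shortened. For the standard triangle this is the central step of \cite{oa1}.

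\begin{Claim}
\label{shear}
Suppose that $\delta=\ell_0-\ell_1>0$, and put $N=\max\{3,\lceil 2T_1/\delta\rceil\}$. Then
$$T_1/N\geq\min\{T_1,\delta\}/3.$$
For every $c\in\RR$ there is a prism $K$ over $\Delta(T_1/N,T_2,\ldots,T_n)$, with lengths $N\ell_0,\ldots,N\ell_n$ and with $\alpha_1-\alpha_0=c$, such that $C(T;\ell_0,\ldots,\ell_n)\dg K$.
\end{Claim}
\prf
The inequality is clear if $N=3$. Otherwise $T_1/\delta>1$, so that $N<2T_1/\delta+1<3T_1/\delta$.

Let $X$ and $Y$ be the variables with exponents $x$ and $t_1$. Give them the weights $1$ and $e=\delta/T_1$, and observe that $Ne\geq2$. A system for $C(T;\ell_0,\ldots,\ell_n)$ is a direct sum of spaces $W_M\cdot M$, where $M$ runs over distinct monomials in the remaining variables. Suppose that $M$ has exponents $t_2,\ldots,t_n$ and $s$, and write $\kappa=\kappa_s$. Then $W_M$ consists of the polynomials in $X,Y$ whose degree in $Y$ is at most $R$ and whose weighted degree is at most $B$, where
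$$R=T_1\Big(\kappa-\sum_{i\geq2}\frac{t_i}{T_i}\Big),\qquad B=\kappa\ell_0-\sum_{i\geq2}(\ell_0-\ell_i)\frac{t_i}{T_i}.$$
We degenerate this system to the normal cone of a plane curve of genus one, and afterwards we degenerate the curve.\\

Let $\Gamma=\CC/(\ZZ+i\rho\ZZ)$. Let $O\in\Gamma$ be the zero of $\vartheta=\theta_{1,0}$, taken with $n=1$ and $D=1$. Let $\wp$ be the Weierstrass function translated so that its pole is at $O$, and write $\wp'^2=\gamma(\wp)$, where $\gamma$ is a cubic with distinct roots. Map $\Gamma\setminus\{O\}$ to the plane by $Y=\wp$ and
$$\begin{array}{lll}
X=\wp^{(N-3)/2}\wp', & G=X^2-Y^{N-3}\gamma(Y) & \hbox{ if $N$ is odd},\\[3pt]
X=\wp^{N/2}+\wp', & G=(X-Y^{N/2})^2-\gamma(Y) & \hbox{ if $N$ is even}.
\end{array}$$
The polynomial $G$ is irreducible, and the image is dense in the curve $G=0$. The degree of $G$ in $Y$ is $N$, and its weighted degree is $Ne$. On $\Gamma$ the monomial $X^aY^b$ has a pole at $O$ of order $Na+2b\leq N(a+eb)$.

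Let $G^jF$ be an element of $W_M$, with $F$ not divisible by $G$. Then $j\leq R/N$, and $F$ has weighted degree at most $B-Nej$. Hence $F$ restricts to a nonzero element of $H^0(\Gamma,\lfloor B_j\rfloor O)$, where
$$B_j=N(B-Nej).$$
The conditions $0\leq j\leq R/N$ say that $(j,t_2,\ldots,t_n)$ lies in $\kappa\Delta(T_1/N,T_2,\ldots,T_n)$. The number $B_j$ is the value at this point of the affine function which equals $\kappa N\ell_i$ at the $i$-th vertex. In particular $B_j\geq0$.

Choose a basis of $W_M$ adapted to the filtration by the powers of $G$. It consists of elements $G^jF$ such that, for each $j$, the restrictions $F|_\Gamma$ are independent. Near a general point of the curve we may use $(z,G)$ as coordinates on the plane, where $z$ is the coordinate on $\Gamma$, regarded as a function of $Y$. Substitute $G=\epsilon Y'$ and divide by $\epsilon^j$. As $\epsilon\to0$ the basis tends to the independent functions $F|_\Gamma\,Y'^j$. By semicontinuity our system is void provided that, for some $\rho$, the space
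$$\bigoplus_M\ \bigoplus_{0\leq j\leq R/N}H^0(\Gamma,\lfloor B_j\rfloor O)\,Y'^jM \eqno(1)$$
is void.\\

For $k\geq1$ the quotients $\theta_{k,c'}/\vartheta^k$, $c'\in\ZZ/k\ZZ$, form a basis of $H^0(\Gamma,kO)$. Fix $\eta$ with $|\eta|<1/2$, translate $z$ by $-i\rho\eta$, and let $\rho\to\infty$. By Claim~\ref{theta} the normalized function $\vartheta$ tends to $1$, because $0$ is the only integer nearest to $\eta$. By the same claim the normalized quotients tend to independent Laurent polynomials in $e^{2\pi iz}$, with exponents $a$ satisfying $|a-k\eta|\leq k/2$. For $k=0$ there is only the constant function, and the same is true. So the limit of (1) is contained in the span of the monomials $e^{2\pi iaz}Y'^jM$ with
$$\left(\eta-\tfrac12\right)B_j\leq a\leq\left(\eta+\tfrac12\right)B_j.$$
This span is the $K_\eta$--system, where $K_\eta$ is the prism over $\Delta(T_1/N,T_2,\ldots,T_n)$ with lengths $N\ell_i$ and offsets $(\eta-\frac12)N\ell_i$. By semicontinuity $C(T;\ell_0,\ldots,\ell_n)\dg K_\eta$.

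Finally apply the shear $x\mapsto x+pt_1$ to $K_\eta$. It gives
$$\alpha_1-\alpha_0=\left(\tfrac12-\eta\right)N\delta+p\,\frac{T_1}{N}.$$
The first term runs through an open interval of length $N\delta\geq2T_1>T_1/N$. Every real value $c$ is therefore attained for some $\eta$ and some $p\in\ZZ$. \eop

For suitable offsets, two compressions simplify a prism.

\begin{Claim}
\label{straight}
Let $K$ be a prism over $\Delta(T)$ with lengths $\ell_i$, and let $c=\alpha_1-\alpha_0$.
\begin{itemize}
\item[a)] If $c=\ell_0$, then $K\dg C(T;\ell_0+\ell_1,0,\ell_2,\ldots,\ell_n)$.
\item[b)] If $\ell_1=\cdots=\ell_n=0$ and $c\geq\ell_0>0$, then $K\dg\Delta(c,\,T_1\ell_0/c,\,T_2,\ldots,T_n)$.
\end{itemize}
\end{Claim}
\prf
We compress along $t_1$ and then along $x$. Fix $t_2,\ldots,t_n$, and put
$$\sigma=1-\sum_{i\geq2}\tau_i,\qquad \lambda=\sum_{i\geq2}\tau_i\ell_i.$$
A translation of $x$ does not change the diameters to be computed. After such a translation the slice of $K$ is given by
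$$0\leq\tau_1\leq\sigma,\qquad c\tau_1\leq x\leq\sigma\ell_0+\lambda+(c+\ell_1-\ell_0)\tau_1.$$
Suppose that the point with coordinates $x$ and $t_1=sT_1$ lies in the first compression. Then there is a $\tau$ with $0\leq\tau\leq\sigma-s$ such that
$$c(\tau+s)\leq x\leq\sigma\ell_0+\lambda+(c+\ell_1-\ell_0)\tau. \eqno(2)$$

In case a) this gives $\ell_0s\leq x\leq\sigma\ell_0+\lambda+\ell_1(\sigma-s)$. Thus $s\leq\sigma$, and $x$ lies in an interval of length $(\ell_0+\ell_1)(\sigma-s)+\lambda$. The second compression is therefore contained in the prism named in a).

In case b) we have $\lambda=0$, and comparing the two ends of (2) gives $\tau\leq\sigma-cs/\ell_0$. Since $c\geq\ell_0$, it follows that
$$cs\leq x\leq\sigma\ell_0+(c-\ell_0)(\sigma-cs/\ell_0)=cs+c(\sigma-cs/\ell_0).$$
So $x$ lies in an interval of length $c(\sigma-cs/\ell_0)$, and the second compression is contained in the simplex named in b). \eop

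Both claims apply equally with any index $i\geq1$ in the place of $1$. We use them for the following prisms, which will arise from abelian varieties.

\begin{Claim}
\label{prism}
Let $h>0$ and $P=C(T;2h,h,\ldots,h)$, with $T=(T_1,\ldots,T_n)$.
\begin{itemize}
\item[a)] We have $P\dg\Delta$ for a simplex $\Delta$ whose $n+1$ edges have product $(n+2)\,h\,T_1\cdots T_n$ and are all at least $\min\{h,T_1,\ldots,T_n\}/3$.
\item[b)] If $T=(2h,3h,\ldots,(n+1)h)$, then $P\dg\Delta(2h,3h,\ldots,(n+2)h)$.
\end{itemize}
\end{Claim}
\prf
For a) we make the lengths $\ell_1,\ldots,\ell_n$ vanish one after another. In step $i$ we apply Claim~\ref{shear} at the index $i$, with an integer $N_i$ and with $c=N_i\ell_0$, and then Claim~\ref{straight} a). By induction, before step $i$ the lengths are
$$\ell_0=(i+1)\mu h,\qquad \ell_1=\cdots=\ell_{i-1}=0,\qquad \ell_i=\cdots=\ell_n=\mu h,$$
where $\mu=N_1\cdots N_{i-1}$. Hence $\ell_0-\ell_i\geq h$, so the step is allowed. It replaces $T_i$ by $T_i/N_i\geq\min\{T_i,h\}/3$ and keeps the other edges. We end with
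$$\Delta\big((n+2)N_1\cdots N_nh,\ T_1/N_1,\ldots,T_n/N_n\big).$$

For b) we proceed in the same order but omit Claim~\ref{shear}. Before step $i$ we have $\ell_0=(i+1)h=T_i$. The shear $x\mapsto x+t_i$ therefore produces the offset required in Claim~\ref{straight} a). At the end $\ell_0=(n+2)h$, and we permute the coordinates. \eop

The last claim of this section is due to OpenAI \cite{oa3}; see \cite[Proposition 8.1]{ito} for a version with slightly better constants. We include a proof because it now takes only a few lines.

\begin{Claim}
\label{simplex}
Let $w>0$, and let $\Delta\subset\RR^g$ be a simplex whose edges are at least $3w$ and have product $rw^g$. Then $V(k\Delta)$ is void whenever $m>kw$.
\end{Claim}
\prf
Write $\Delta=\Delta(\ell_0,T_1,\ldots,T_{g-1})$ and apply Claim~\ref{shear} with $c=\ell_0T_1/w$. Since $T_1/N\geq w$, we have $c\geq N\ell_0$. Claim~\ref{straight} b) then gives
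$$\Delta\dg\Delta(\ell_0T_1/w,\,w,\,T_2,\ldots,T_{g-1}).$$
The first edge has grown, so we can repeat this with $T_2,\ldots,T_{g-1}$. We obtain $\Delta\dg\Delta(rw,w,\ldots,w)$.

An element of $V(k\Delta(rw,w,\ldots,w))$ is a polynomial $\sum_t f_t(x)y^t$ on $\CC\times\CC^{g-1}$, with $|t|\leq kw$ and $\deg f_t\leq r(kw-|t|)$. Suppose it has multiplicity at least $m$ at $r$ distinct points of the line $y=0$. Then $f_t$ has at least $r(m-|t|)$ zeros, counted with multiplicity. This exceeds the bound on its degree, so every $f_t$ is zero. \eop

\section{The Limit of the Complete System $|kL|$}
\label{limit}

Let $d_i$, $q_i$ and $h_i$ be as in Theorem~\ref{thm2}. Note that $h_1\cdots h_g=d_1\cdots d_g$. On $\RR^g$, with coordinates $\xi_1,\ldots,\xi_g$, define the linear forms
$$b_i=\frac{q_i\xi_i+q_{i+1}\xi_{i+1}+\cdots+q_g\xi_g}{d_iq_{i-1}},\qquad i=1,\ldots,g.$$
The form $b_i$ involves only $\xi_i,\ldots,\xi_g$, and the coefficient of $\xi_i$ is $1/h_i$. Consider the parallelepiped
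$$\Pi=\left\{\xi\in\RR^g\ :\ |b_1+\cdots+b_i|\leq\tfrac12\hbox{ for }i=1,\ldots,g\right\}.$$

\begin{Claim}
\label{brick}
If $V(k\Pi)$ is void, then there is an $\Omega$ for which $H^0(A_\Omega,kL_\Omega)$, regarded as a space of functions on $\CC^g$, is void.
\end{Claim}
\prf
Put
$$a_1=q_1\xi_1+\cdots+q_g\xi_g,\qquad a_i=-\xi_{i-1}\quad(i=2,\ldots,g).$$
As $q_g=1$, this change of coordinates lies in $GL_g(\ZZ)$, and we work in the coordinates $a$. We have $d_1b_1=a_1$ and, for $i\geq2$,
$$d_ib_i=\frac{a_1+q_1a_2+\cdots+q_{i-1}a_i}{q_{i-1}}.$$
Hence $\varphi_i=d_i(b_1+\cdots+b_i)$ is the sum of $a_i$ and a linear combination of $a_1,\ldots,a_{i-1}$. The set $k\Pi$ is defined by $|\varphi_i|\leq kd_i/2$ for all $i$.

For $0<\epsilon<1$ let $\Phi=\sum_i\epsilon^i\varphi_i^2$. Suppose that $a\in\ZZ^g$ minimizes $\Phi$ in its class modulo $kD\ZZ^g$, and fix $i$. For $j=i,\ldots,g$ in turn, add a suitable multiple of $kd_j$ to the $j$-th coordinate. This gives a point $a'$ of the same class with $\varphi_j(a')=\varphi_j(a)$ for $j<i$, and $|\varphi_j(a')|\leq kd_j/2$ for $j\geq i$. From $\Phi(a)\leq\Phi(a')$ we get
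$$\varphi_i(a)^2\leq\left(\frac{kd_i}{2}\right)^2+\epsilon\sum_{j>i}\left(\frac{kd_j}{2}\right)^2.$$
A small enough neighbourhood of the compact set $k\Pi$ contains no further lattice points. So for small $\epsilon$ all such $a$ lie in $k\Pi$.

Now apply Claim~\ref{theta} with this $\Phi$ and $\eta=0$. The normalized basis of $H^0(A_\Omega,kL_\Omega)$ tends to independent elements of $V(k\Pi)$, written in the variables $e^{2\pi iz_j}$. Semicontinuity finishes the proof. \eop

It remains to turn $\Pi$ into a simplex with long edges. For $2\leq i\leq g$ and $u=(\xi_i,\ldots,\xi_g)$, let $\|u\|_i$ be the difference between the largest and the smallest of the numbers
$$0,\quad b_i,\quad b_i+b_{i+1},\quad\ldots,\quad b_i+\cdots+b_g. \eqno(3)$$
This is a norm on $\RR^{g-i+1}$. Let $Z_i$ be its unit ball.

\begin{Claim}
\label{zono}
We have
$$\begin{array}{ll}
\Pi\dg\{(t,u)\ :\ 0\leq t\leq h_1,\ u\in(1-t/h_1)\,Z_2\}, & \\[4pt]
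Z_i\dg\{(t,u)\ :\ 0\leq t\leq 2h_i,\ u\in\min\{1,\,2-t/h_i\}\,Z_{i+1}\} & \hbox{ for }2\leq i<g,\\[4pt]
Z_g\dg\Delta(2h_g). &
\end{array}$$
\end{Claim}
\prf
In each case we show that the right side is the compression along the first coordinate, and apply Claim~\ref{compress}.

Fix $u=(\xi_2,\ldots,\xi_g)$. The point $(\xi_1,u)$ lies in $\Pi$ if and only if $|b_1+\beta|\leq1/2$ for every $\beta$ in the list (3) with $i=2$. This confines $b_1$ to an interval of length $1-\|u\|_2$, which is empty if $\|u\|_2>1$. The slice of $\Pi$ thus has length $h_1(1-\|u\|_2)$.

Next fix $u=(\xi_{i+1},\ldots,\xi_g)$. The point $(\xi_i,u)$ lies in $Z_i$ if and only if $\|u\|_{i+1}\leq1$ and $|b_i+\beta|\leq1$ for every $\beta$ in the list (3) for $i+1$. So the slices of $Z_i$ lie over $Z_{i+1}$ and have length $h_i(2-\|u\|_{i+1})$.

Finally $Z_g=[-h_g,h_g]$. \eop

\begin{Claim}
\label{main}
Under either condition of Theorem~\ref{thm2} we have $\Pi\dg\Delta$, where $\Delta$ is a simplex whose edges are at least $3w$ and have product $rw^g$.
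\end{Claim}
\prf
Suppose that $2\leq i<g$ and $Z_{i+1}\dg\Delta(T)$. By Claims~\ref{zono} and~\ref{slices},
$$Z_i\dg\{(t,u)\ :\ 0\leq t\leq2h_i,\ u\in\min\{1,\,2-t/h_i\}\,\Delta(T)\}=C(T;2h_i,h_i,\ldots,h_i).$$
To this prism we apply Claim~\ref{prism} with $n=g-i$, and we argue by descending induction, starting from $Z_g\dg\Delta(2h_g)$.

Under condition i, part a) shows that $Z_i\dg\Delta_i$ for a simplex $\Delta_i$ whose edges are at least $3^{i-1}w$ and have product $(g-i+2)!\,h_i\cdots h_g$. Under condition ii, part b) shows that $Z_i\dg\Delta(2h_2,3h_2,\ldots,(g-i+2)h_2)$.

In both cases $Z_2\dg\Delta(T)$, where the edges $T_j$ are at least $3w$ and have product $g!\,h_2\cdots h_g$. Using Claims~\ref{zono} and~\ref{slices} once more, we get $\Pi\dg\Delta(h_1,T)$. Here $h_1\geq3w$, and the product of all the edges is $g!\,d_1\cdots d_g=L^g=rw^g$. \eop

\section{Proof of Theorems~\ref{thm2} and~\ref{thm}}
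\label{proof}

Assume one of the conditions of Theorem~\ref{thm2}. Fix $k\geq1$ and put $m=\lfloor kw\rfloor+1$. By Claims~\ref{main} and~\ref{simplex} the space $V(k\Pi)$ is void. By Claim~\ref{brick} so is $H^0(A_\Omega,kL_\Omega)$ for some $\Omega$.

The derivatives of order less than $m$ of the functions $\theta_{k,c}$ at $z_1,\ldots,z_r$ form a matrix which is holomorphic in $(\Omega,z_1,\ldots,z_r)$. We have shown that one of its minors of size $h^0(kL)$ is not identically zero. Hence, for $\Omega$ outside a proper analytic subset of the Siegel space, $\bl_k(m^r)$ is empty at general points. The exceptional loci are closed in algebraic families, by upper semicontinuity of $h^0$. Removing them for all $k$, we find that for very general $(A,L)$ and very general points
$$\bl_k(m^r)\hbox{ is empty whenever }m>kw. \eqno(4)$$

Maximality follows from (4) by counting sections. For one point a criterion of this kind is in \cite[Theorem 2.3]{fuj}; we give a direct argument.

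\begin{Claim}
If (4) holds, then $L-wE$ is nef.
\end{Claim}
\prf
Let $\widetilde A$ be the blow up, and suppose that $C\subset\widetilde A$ is an irreducible curve with $(L-wE)\cdot C<0$. Then $E\cdot C>0$. Choose a point $q\in C\cap E$, and a number $t$ with $0<t<w$ and $(L-tE)\cdot C<0$.

We first show that there is a $\delta>0$ such that every divisor $F\in|kL-jE|$ with $j\geq tk$ has multiplicity at least $\delta k$ at $q$. Blow up $C$ and resolve. This gives a birational morphism $f:Y\to\widetilde A$, with $Y$ smooth and projective, and a prime divisor $G\subset Y$ dominating $C$ whose coefficient in $f^*F$ is $\mult_CF$. Let $H$ be very ample on $Y$ and put $\zeta=H^{g-2}\cdot G$, so that $f_*\zeta=aC$ with $a>0$. The effective divisor $f^*F-(\mult_CF)G$ does not contain $G$, and so meets $\zeta$ non--negatively. Therefore
$$(\mult_CF)\,G\cdot\zeta\ \leq\ a\,F\cdot C\ \leq\ ak\,(L-tE)\cdot C\ <\ 0.$$
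This bounds $\mult_CF$ from below by a fixed positive multiple of $k$, and $\mult_qF\geq\mult_CF$. We may assume that $\delta\leq t$.

By (4), the number $h^0(kL)$ is the sum over $0\leq j\leq kw$ of the ranks of the restriction maps
$$H^0(\widetilde A,kL-jE)\longrightarrow H^0(E,\bo_E(j)).$$
The target has dimension $r\binom{j+g-1}{g-1}$. For $j\geq tk$ the image consists of forms that vanish to order at least $\delta k$ at $q$. Its codimension is then at least $(\delta k)^{g-1}/(g-1)!$. Summing over $j$, we obtain
$$\frac{k^gL^g}{g!}=h^0(kL)\leq\frac{r(kw)^g}{g!}-\frac{(w-t)\,\delta^{g-1}}{(g-1)!}\,k^g+O(k^{g-1}).$$
Since $rw^g=L^g$, this is impossible for large $k$. \eop

Theorem~\ref{thm2} is now proved, and it remains to choose the $q_i$.\\

First let the type be arbitrary and $r\geq2^g3^{g(g+1)/2}g!$. Define $v>0$ by
$$\prod_{i=1}^g(3^iv)=d_1\cdots d_g=\frac{rw^g}{g!}.$$
The bound on $r$ says that $v\geq2w$. The ratios $d_i/(3^iv)$ decrease with $i$ and have product $1$. Their partial products
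$$u_i=\prod_{j\leq i}\frac{d_j}{3^jv}$$
are therefore at least $1$, with $u_0=u_g=1$. Put $q_i=\lceil u_i\rceil$. Then $u_i\leq q_i\leq2u_i$, and
$$h_i=\frac{d_iq_{i-1}}{q_i}\geq\frac{d_iu_{i-1}}{2u_i}=\frac{3^iv}{2}\geq3^iw.$$
This is condition i.\\

Next let the type be $(d,1,\ldots,1)$ and $r\geq3^gg!$, so that $d\geq(3w)^g$. Put $h=\lceil3w/2\rceil$ and $q_i=h^{g-i}$ for $i\geq1$. Then $h_2=\cdots=h_g=h$ and $2h\geq3w$, while $h_1=d/h^{g-1}$. If $h=1$, then $h_1=d\geq d^{1/g}\geq3w$. If $h\geq2$, then $3w/2>1$, so $h\leq3w$ and again $h_1\geq3w$. This is condition ii, and Theorem~\ref{thm} follows.

\section{Applications}
\label{appl}

In this section $(A,L)$, $r$ and $p_1,\ldots,p_r$ are as in Theorem~\ref{thm}.

\subsection{Interpolation by theta functions}

\begin{theorem}
For every $k\geq1$ the system $\bl_k(m^r)$ is non--special, except possibly when $kw-g+1\leq m\leq kw$.
\end{theorem}
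\prf
For $m>kw$ the system is empty. For $m+g-1<kw$ the class $kL-(m+g-1)E$ is nef and has positive top self-intersection. The canonical class of the blow up is $(g-1)E$, so $H^1(kL-mE)=0$ by the Kawamata--Viehweg theorem. This says that the conditions are independent. \eop

Since the bound on $r$ does not involve the degree, this applies to the primitive system $|L|$ itself with arbitrarily large multiplicities. It leaves at most $g$ values of $m$ undecided.

\subsection{Unequal multiplicities and subvarieties}

\begin{theorem}
Every subvariety $Z\subset A$ of dimension $j\geq1$ satisfies
$$L^j\cdot Z\geq\left(\frac{L^g}{r}\right)^{j/g}\sum_{i=1}^r\mult_{p_i}Z.$$
\end{theorem}
Indeed, the difference of the two sides is the degree of the nef class $L-wE$ on the strict transform of $Z$. For a divisor in $|kL|$ with multiplicities $m_1,\ldots,m_r$ this gives Nagata's inequality in the form $m_1+\cdots+m_r\leq krw$.

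\subsection{Irrational values at a fixed number of points}

Taking $r=3^gg!$ in Theorem~\ref{thm} gives the following.
\begin{theorem}
For every $d\geq1$, a very general abelian variety of dimension $g$ and type $(d,1,\ldots,1)$ has Seshadri constant $\frac13\,d^{1/g}$ at $3^gg!$ very general points.
\end{theorem}

\end{document}
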